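# The heavy-tailed Kramers law for nonlinear equations with infinite memory, and the threshold at which it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first exit from a bounded domain for nonlinear delay and Volterra equations in $\mathbb R^d$ driven by small multiplicative Lévy noise with regularly varying tails. The memory may be infinite, and the fundamental solution need not be integrable. Under one explicit condition, the rescaled exit time is asymptotically exponential and independent of the exit location. For scalar linear equations with additive noise and monotone memory tail, this condition is also necessary. When the tail is regularly varying, we find the non-exponential limit laws at and beyond the threshold.

## 1. Known results and what is new

Högele and Pavlyukevich [1] consider the scalar equation
$$dX(t)=\Big(\int_{[0,r]}X(t-u)\,\mu(du)\Big)dt+\varepsilon F(X_{t-})\,dZ(t).$$
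The delay is finite, the drift is linear and exponentially stable, and the Lévy measure $\nu$ of $Z$ is regularly varying. Let $\tau$ be the exit time from an interval, and let $\lambda_\varepsilon=\nu(|z|>1/\varepsilon)$. They prove that $\lambda_\varepsilon\tau$ is asymptotically exponential, that its mean converges, and that $X(\tau)$ has a limit law. We call such a statement a *Kramers law*. To my knowledge, theirs is the best result of this kind for heavy-tailed delay equations.

Two neighbouring theories are well developed.

* For Markov systems, Kramers laws are known for nonlinear SDEs [2, 3], general attractors [4], reaction–diffusion equations [5], and truncated dynamics that need several jumps to exit [6]. These proofs, like that of [1], use the Markov property and regeneration near the stable state.
* The extremes of *stationary linear* moving averages are described by a Poisson process of isolated pulses [7, 8, 9]. This needs integrability conditions on the kernel. We borrow the pulse picture from that work.

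We prove three results.

1. **Theorem 1** extends the theorem of [1] to any dimension, nonlinear drift, infinite memory and non-integrable fundamental solutions. It gives the joint law of exit time and location, and convergence of all moments. For symmetric $\alpha$-stable noise with $\alpha<2$, no rate of decay of the memory is needed.
2. **Theorem 2** shows that our memory condition (N) is necessary and sufficient in a scalar linear class.
3. **Theorem 3** gives the limit laws when (N) fails. Even at the critical point, where the time scale is still $1/\lambda_\varepsilon$, the loss of memory found in [1] breaks down.

One of our critical exponents, $1/2-1/\alpha$, is known from weighted increments of random walks [10]. The Gaussian process in Theorem 3 comes from a fractional invariance principle of classical type [11]. Fractional Brownian motion with Poisson spikes appears for perturbed random walks in [12].

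## 2. Setting and results

Fix $r\ge0$. For a càdlàg path $x$, let $x_t=(x(t+u))_{u\in[-r,0]}$ be its segment, with supremum norm $\|x_t\|$. Let $x_{t-}$ be the same segment with its last value replaced by $x(t-)$.

Let $X=X^\varepsilon$ be any adapted càdlàg $\mathbb R^d$-valued solution of
$$X(t)=g(t)+\int_0^tK(t-s)B(X_s)\,ds+\varepsilon\int_0^tR(t-s)F(X_{s-})\,dZ(s),\qquad t\ge0,\tag{1}$$
with $X=g$ on $[-r,0)$. The deterministic function $g$ is càdlàg, and continuous on $[0,\infty)$. The kernels $K,R$ are matrix-valued. Stochastic convolutions are taken in the version
$$(R\star dM)(t)=\int_0^tR(t-s)\,dM(s)=R(0)M(t)+\int_0^tR'(s)M(t-s)\,ds,\qquad M(0)=0.$$
Let $D\ni0$ be open and bounded, and put $\tau=\inf\{t\ge0:X(t)\notin\bar D\}$.

**(H1) Noise.** $Z$ is a Lévy process in $\mathbb R^k$ with triplet $(\Sigma,\gamma,\nu)$. The function $\lambda_\varepsilon=\nu(|z|>1/\varepsilon)$ is regularly varying at $0$ with index $\alpha>0$. On each set $\{|z|>\delta\}$, the measures $\nu_\varepsilon=\lambda_\varepsilon^{-1}\nu(\cdot/\varepsilon)$ converge weakly to a measure $\bar\nu$ with $\bar\nu(cA)=c^{-\alpha}\bar\nu(A)$.

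**(H2) Kernels.** $K\in L^1(0,\infty)$ and $R=R_0+R_1$. Both summands are locally absolutely continuous, $R_0,R_0',R_1'\in L^1$, and $R_1(t)\to0$. Put
$$\rho(t)=\int_t^\infty|R_1'(s)|\,ds .$$
In particular $R$ is bounded and tends to $0$.

**(H3) Coefficients.** $B$ and $F$ are measurable functions of the segment, Lipschitz with constant $L$. Moreover $F$ is bounded and $B(0)=0$. On some ball $\{\|\phi\|\le\eta_0\}$, $B$ has a Lipschitz constant $\ell$ with $\ell\|K\|_1<1$.

Coefficients that are only Lipschitz on bounded sets are covered too. Compose them with the pointwise radial retraction onto a large ball; this does not change the equation up to and including time $\tau$.

Let $x^0$ solve (1) with $\varepsilon=0$. The *response to a jump* $z$ is the solution of
$$y^z(t)=R(t)F(0)z+\int_0^tK(t-s)B(y^z_s)\,ds\quad(t\ge0),\qquad y^z(t)=0\quad(t<0).$$
Both exist uniquely by Picard iteration and are continuous on $[0,\infty)$. Put
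$$\sigma(z)=\inf\{t\ge0:y^z(t)\notin\bar D\},\qquad E=\{z:\sigma(z)<\infty\},\qquad\theta=\bar\nu(E).$$

**(H4) No grazing or trapping.** We have $x^0(t)\in D$ for all $t\ge0$, and $x^0(t)\to0$. For $\bar\nu$-a.e. $z$, we have $y^z(t)\in D$ for $0\le t<\sigma(z)$, and $y^z(t)\to0$ if $\sigma(z)=\infty$.

We shall see that $\theta<\infty$. If $\theta>0$, let $\pi$ be the image of $\theta^{-1}\bar\nu|_E$ under $z\mapsto y^z(\sigma(z))$. Define
$$T=T_\varepsilon=\frac1{\lambda_\varepsilon},\qquad v_\varepsilon=\varepsilon^2\Big(\operatorname{tr}\Sigma+\int_{|z|\le1/\varepsilon}|z|^2\nu(dz)\Big),\qquad m_\varepsilon=\varepsilon\Big(\gamma+\int_{1<|z|\le1/\varepsilon}z\,\nu(dz)\Big).$$
Both $v_\varepsilon$ and $m_\varepsilon$ tend to $0$. The memory condition is
$$v_\varepsilon\int_0^{T_\varepsilon}\rho(t)^2\,dt+|m_\varepsilon|\int_0^{T_\varepsilon}\rho(t)\,dt\longrightarrow0\qquad(\varepsilon\to0).\tag{N}$$

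By variation of constants, (1) includes the delay equation
$$dX(t)=\Big(\int_{[0,\infty)}\mu(du)X(t-u)+B(X_t)\Big)dt+\varepsilon F(X_{t-})\,dZ(t),\tag{2}$$
where $\mu$ is a finite matrix-valued measure and the initial history is bounded. Here $K=R$ is the fundamental solution: $R'=\mu*R$, $R(0)=I$.

For moments we use either of the following conditions.

**(U1)** There is $c>0$ such that $\nu_\varepsilon\{z:|R(0)F(\phi)z|>\operatorname{diam}D\}\ge c$ for all small $\varepsilon$ and all $\bar D$-valued segments $\phi$.

**(U2)** $X$ solves (2) with $\mu$ supported in $[0,r]$, and the noiseless solutions tend to $0$ uniformly over $\bar D$-valued initial segments.

**Theorem 1.** *Assume (H1)–(H4), (N) and $\theta>0$. Then, as $\varepsilon\to0$,*
$$(\lambda_\varepsilon\tau,\,X(\tau))\Rightarrow\operatorname{Exp}(\theta)\otimes\pi .$$
*If (U1) or (U2) also holds, then $\mathbb E(\lambda_\varepsilon\tau)^p\to\Gamma(p+1)\theta^{-p}$ for every $p>0$.*

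Karamata's theorem [14] makes (N) explicit.

* It always holds if $R_1=0$.
* It always holds if $\alpha<1$, if $\alpha<2$ and $Z$ is symmetric, or if $1<\alpha<2$ and $Z$ is centred. In these cases $v_\varepsilon+|m_\varepsilon|=O(\lambda_\varepsilon)$, so $\rho(t)\to0$ suffices.
* Let $\lambda_\varepsilon\sim c\varepsilon^\alpha$. For centred $Z$ with $\alpha>2$, (N) says $\rho(t)=o(t^{1/\alpha-1/2})$. For non-centred $Z$ with $\alpha>1$, it says $\rho(t)=o(t^{1/\alpha-1})$.

The remaining results concern the **scalar model**:
$$X=\varepsilon R\star dZ,\qquad d=k=1,\qquad D=(a,b),\qquad R(0)=1,\qquad R_1\text{ monotone},$$
with (H1) and (H2) in force. Thus $\rho=|R_1|$. Conditions (H3), (U1) and $\theta>0$ clearly hold, and (H4) is checked in Section 3.

**Theorem 2.** *In the scalar model, the following are equivalent:*

1. *condition (N);*
2. *$(\lambda_\varepsilon\tau,X(\tau))\Rightarrow\operatorname{Exp}(\theta)\otimes\pi$;*
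3. *$X(\tau)\Rightarrow\pi$.*

Put $c_\pm=\bar\nu(\pm z>1)$, $R^+=\sup R\ge1$ and $R^-=-\inf R\ge0$. For $x\in(a,b)$ define
$$\begin{aligned}\Theta(x)&=\bar\nu\{z:x+zR(t)\notin[a,b]\text{ for some }t\ge0\}\\&=c_+\Big(\frac{R^+}{b-x}\vee\frac{R^-}{x-a}\Big)^\alpha+c_-\Big(\frac{R^+}{x-a}\vee\frac{R^-}{b-x}\Big)^\alpha .\end{aligned}\tag{3}$$
Note that $\Theta(0)=\theta$.

**Theorem 3.** *In the scalar model, let $R_1=\rho>0$ be regularly varying at infinity with index $-\beta\le0$. Consider either of two cases.*

*(a) $\alpha\ge2$, $\mathbb EZ(1)=0$ and $\beta<1/2$. Choose $S_\varepsilon$ with $v_\varepsilon S_\varepsilon\rho(S_\varepsilon)^2\to1$. Put $G(t)=\int_0^t(t-s)^{-\beta}dW(s)$, where $W$ is a standard Brownian motion.*

*(b) $\alpha>1$, $\mathbb EZ(1)=m\ne0$ and $\beta<1$. Choose $S_\varepsilon$ with $\varepsilon S_\varepsilon\rho(S_\varepsilon)\to1$. Put $G(t)=mt^{1-\beta}/(1-\beta)$.*

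*Suppose $\lambda_\varepsilon S_\varepsilon\to\kappa\in[0,\infty)$ as $\varepsilon\to0$, possibly along a sequence. Then $\tau/S_\varepsilon\Rightarrow\zeta$, where*
$$\mathbb P(\zeta>u)=\mathbb E\Big[\mathbf 1\{G([0,u])\subset(a,b)\}\exp\Big(-\kappa\int_0^u\Theta(G(s))\,ds\Big)\Big].\tag{4}$$
*The variable $\zeta$ is positive and finite, and it is not exponentially distributed. All positive moments converge in case (a), and in case (b) if $\kappa>0$.*

**Corollary 4.** *In the scalar model, let $R_1>0$ be regularly varying and let $\alpha\neq1$. Then $\tau$ is asymptotically exponential under some deterministic rescaling if and only if (N) holds.*

For $\lambda_\varepsilon\sim c\varepsilon^\alpha$ and $R_1(t)\sim c't^{-\beta}$ with $c',\beta>0$, the order of $\tau$ and its limit law are as follows.

| Noise | $\beta_c$ | $\beta>\beta_c$ | $\beta=\beta_c$ | $\beta<\beta_c$ |
|---|---|---|---|---|
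| centred, $\alpha>2$ | $\frac12-\frac1\alpha$ | $\varepsilon^{-\alpha}$, exponential | $\varepsilon^{-\alpha}$, law (4) | $\varepsilon^{-2/(1-2\beta)}$, exit time of $G$ |
| non-centred, $\alpha>1$ | $1-\frac1\alpha$ | $\varepsilon^{-\alpha}$, exponential | $\varepsilon^{-\alpha}$, law (4) | $\varepsilon^{-1/(1-\beta)}$, deterministic |

## 3. Examples

**Linear equations in convex domains.** If $B=0$ and $D$ is convex, the condition on $y^z$ in (H4) is automatic. Indeed, $y^z=RF(0)z\to0$. Let $p_D$ be the Minkowski gauge of $D$, and fix a unit vector $\omega$. If the condition fails at $z=c\omega$, the running maximum of $p_D(R(t)F(0)\omega)$ equals $1/c$ on a nondegenerate interval. This happens for at most countably many $c$. In polar coordinates $\bar\nu$ is a product measure with atomless radial factor, so these $z$ form a null set.

**The theorem of [1].** There $B=0$, and $R,R'$ decay exponentially. So we can take $R_1=0$, and (U2) holds. Their assumption on the initial segment gives our condition on $x^0$. Thus Theorem 1 applies. For $F(0)=1$ it gives
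$$\pi=\theta^{-1}\big(\bar\nu|_{[a,b]^c}+w_a\delta_a+w_b\delta_b\big),\tag{5}$$
where $w_a$ and $w_b$ are the $\bar\nu$-masses of those $z\in[a,b]$ for which $zR$ first leaves $[a,b]$ through $a$ and $b$ respectively. (The formula in the arXiv version of [1] interchanges the jump and boundary weights and omits the normalisation of the densities.) Formula (5) also describes $\pi$ in the scalar model.

**Nonlinear systems with infinite delay.** In (2), suppose $\det(sI-\hat\mu(s))\neq0$ for $\operatorname{Re}s\ge0$. The Paley–Wiener theorem [15, Ch. 3] gives $R\in L^1$, hence $R'=\mu*R\in L^1$. So (H2) and (N) hold with $R_1=0$, with no moment assumption on $\mu$. The local condition in (H3) holds if the Lipschitz constant of $B$ on a ball around $0$ vanishes with the radius.

**Fractional dynamics in a nonlinear well.** For $0<\beta<1$ and $x_0\in(a,b)$, consider
$$X(t)=x_0+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}f(X(s))\,ds+\varepsilon\int_0^tF(X(s-))\,dZ(s).$$
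Assume $f\in C^1$, $f'(0)<0$, $xf(x)<0$ on $[a,b]\setminus\{0\}$, and $F(0)\neq0$.

Take $c>\max_{[a,b]}|f'|$. Variation of constants gives (1) with $g=Rx_0$, $B(x)=f(x)+cx$, $K=-R'/c$ and $R(t)=E_\beta(-ct^\beta)$. This Mittag-Leffler function decreases from $1$ to $0$ and is of order $t^{-\beta}$. Since $\|K\|_1=1/c$ and $0<B'(0)<c$, (H3) holds.

On $[a,b]$ we have $0\le B(x)/(cx)\le q$ for some $q<1$. Also $R(t)+c\int_0^tK=1$. Picard iteration therefore keeps a noiseless solution $y$ started at $y_0\in(a,b)$ between $0$ and $y_0$. Moreover $\limsup|y|\le q\limsup|y|$, so $y\to0$. Hence (H4) holds, and under (N) Theorem 1 applies with $\theta=\bar\nu\{z:F(0)z\notin[a,b]\}$.

**A delay equation showing every regime.** In (2) take $d=1$, $B=0$, $F=1$ and zero history. Let $\mu=-\delta_0+k(u)\,du$, where $k$ is the probability density with Laplace transform $1/(1+s^{1-\beta})$ and $0<\beta<1$. Then
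$$1/\hat R(s)=s+s^{1-\beta}/(1+s^{1-\beta})$$
is a complete Bernstein function. So $\hat R$ is a Stieltjes function [16, Ch. 7], and $R$ is completely monotone. Karamata's Tauberian theorem gives $R(t)\sim t^{-\beta}/\Gamma(1-\beta)$. Thus every entry of the table occurs for a linear delay equation with a finite memory measure.

## 4. The small jumps

For $0<\varepsilon<\delta\le1$ write
$$\varepsilon Z(t)=\xi^\delta(t)+m_{\varepsilon,\delta}\,t+J^\delta(t).\tag{6}$$
Here $J^\delta$ is the sum of the jumps of $\varepsilon Z$ of norm greater than $\delta$. The process $\xi^\delta$ is an independent Lévy martingale with jumps of norm at most $\delta$. We have $m_{\varepsilon,1}=m_\varepsilon$ and $\mathbb E|\xi^1(1)|^2=v_\varepsilon$. For fixed $\delta$,
$$m_{\varepsilon,\delta}=m_\varepsilon+O(\lambda_\varepsilon),\qquad 0\le v_\varepsilon-\mathbb E|\xi^\delta(1)|^2=O(\lambda_\varepsilon).$$

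**Lemma 5.** *Let $p>\alpha\vee2$, let $\Phi$ be predictable and bounded, and put $M=\int\Phi\,d\xi^\delta$. For $\varepsilon\le\varepsilon_0(\delta,p)$ and all $U>0$,*
$$\Big\|\sup_{t\le U}|(R\star dM)(t)|\Big\|_{L^p}\le C\,A_\varepsilon(U)+C(\delta^{p-\alpha}\lambda_\varepsilon U)^{1/p},$$
*where*
$$A_\varepsilon(U)=v_\varepsilon^{1/2}U^{1/p}\Big(1+\int_0^U\rho(h)h^{-1/2-1/p}dh\Big).$$
*The constant $C$ depends only on $p,\alpha,d,k,R_0$ and upper bounds for $|\Phi|$ and $\rho(0)$.*

*Proof.* Put $n_\varepsilon=\delta^{p-\alpha}\lambda_\varepsilon$. By Karamata's theorem,
$$\int_{|\varepsilon z|\le\delta}|\varepsilon z|^p\nu(dz)\sim\frac{\alpha}{p-\alpha}n_\varepsilon .$$
The Burkholder and Kunita inequalities [13, §4.4] therefore give
$$\Big\|\sup_{s\le t\le s+h}|M(t)-M(s)|\Big\|_{L^p}\le C\big((v_\varepsilon h)^{1/2}+(n_\varepsilon h)^{1/p}\big).$$
Let $\omega(h)=\sup_{t\le U}|M(t)-M((t-h)^+)|$. For $h\le U$, cover $[0,U]$ by at most $2U/h$ consecutive intervals of length $h$. Then $\omega(h)$ is at most three times the largest of the corresponding suprema. Summing $p$-th powers, and using $\omega(h)=\omega(U)$ for $h>U$, we get
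$$\|\omega(h)\|_{L^p}\le CU^{1/p}\big(v_\varepsilon^{1/2}(h\wedge U)^{1/2-1/p}+n_\varepsilon^{1/p}\big).$$
Since $R_1(0)=-\int_0^\infty R_1'$,
$$(R_1\star dM)(t)=-\int_0^\infty R_1'(h)\big[M(t)-M((t-h)^+)\big]dh.\tag{7}$$
The bound for $R_1$ follows from Minkowski's inequality and the identity
$$\int_0^\infty|R_1'(h)|(h\wedge U)^{1/2-1/p}dh=\Big(\frac12-\frac1p\Big)\int_0^U\rho(h)h^{-1/2-1/p}dh.$$

For $R_0$ we compare with an Ornstein–Uhlenbeck process, as in [1]. The bound just proved, applied to the kernel $e^{-t}$, controls $V=e^{-(\cdot)}\star dM$. Since $dM=dV+V\,dt$,
$$R_0\star dM=R_0(0)V+(R_0'+R_0)*V.$$
Hence $\sup_{[0,U]}|R_0\star dM|\le C\sup_{[0,U]}|V|$. ∎

**Lemma 6.** *If $v_\varepsilon T\rho(T)^2\to0$, then $A_\varepsilon(uT)\to0$ for every $u>0$ and $p>\alpha\vee2$. If (N) holds, the process*
$$N^\delta(t)=\int_0^tR(t-s)F(X_{s-})\,\big(d\xi^\delta(s)+m_{\varepsilon,\delta}\,ds\big)$$
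*satisfies, for all $u,\eta>0$,*
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\mathbb P\Big(\sup_{t\le uT}|N^\delta(t)|>\eta\Big)=0.$$

*Proof.* By Karamata's theorem, $v_\varepsilon$ is regularly varying at $0$ with index $\alpha\wedge2$. Let $\varepsilon(t)$ be an asymptotic inverse of $\varepsilon\mapsto T_\varepsilon$, and put $\psi(t)=(t\,v_{\varepsilon(t)})^{-1/2}$. Then $\psi$ is regularly varying with index $1/(\alpha\vee2)-1/2$, and $\psi(T)\sim(Tv_\varepsilon)^{-1/2}$.

The hypothesis at $\varepsilon=\varepsilon(t/2)$ and the monotonicity of $\rho$ give $\rho(t)=o(\psi(t))$. The function $\psi(h)h^{-1/2-1/p}$ has index greater than $-1$. Consequently
$$1+\int_0^{uT}\rho(h)h^{-1/2-1/p}dh=o\big(\psi(T)T^{1/2-1/p}\big)=o\big(v_\varepsilon^{-1/2}T^{-1/p}\big).$$
This proves the first claim.

Condition (N) implies $v_\varepsilon T\rho(T)^2\to0$. By Lemma 5, the supremum of the martingale part of $N^\delta$ has $L^p$ norm at most $o(1)+C(u\delta^{p-\alpha})^{1/p}$. The drift part is at most
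$$C\big(|m_\varepsilon|+O(\lambda_\varepsilon)\big)\Big(\|R_0\|_1+(u\vee1)\int_0^T\rho\Big).$$
This tends to $0$ by (N) and because $\rho(t)\to0$. ∎

## 5. Proof of Theorem 1

We approximate $X$, up to its exit, by a sum of well-separated nonlinear responses. The number of responses grows as $\delta\to0$, so the error constant must be independent of $\delta$.

**Step 1: constants.** Shrink $\eta_0$ so that $\{|x|\le\eta_0\}\subset D$. Choose $K_0$ large and $\delta_0\in(0,1)$ small so that
$$q:=\ell\|K\|_1+L\|K\mathbf 1_{\{|K|>K_0\}}\|_1+L\|R\|_\infty\delta_0<1,\qquad\frac{\|R\|_\infty|F(0)|\delta_0}{1-\ell\|K\|_1}\le\frac{\eta_0}3 .$$
As long as $y^z$ stays in the $\eta_0$-ball,
$$\sup_{[0,t]}|y^z|\le\|R\|_\infty|F(0)||z|+\ell\|K\|_1\sup_{[0,t]}|y^z|.$$
By continuity it follows that
$$\sup_{t\ge0}|y^z(t)|\le\eta_0/3\qquad\text{for }|z|\le\delta_0.\tag{8}$$
In particular $E\subset\{|z|>\delta_0\}$, so $\theta<\infty$. Put
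$$\Lambda_0=\operatorname{Leb}\{t\ge0:\|x^0_t\|>\eta_0/3\},\qquad\Lambda(z)=\operatorname{Leb}\{0\le t\le\sigma(z)+1:\|y_t^z\|>\eta_0/3\}.$$
By (H4), $\Lambda_0<\infty$ and $\Lambda(z)<\infty$ for $\bar\nu$-a.e. $z$. By (8), $\Lambda(z)=0$ for $|z|\le\delta_0$.

**Step 2: coupling.** Fix $u>0$ and $\delta<\delta_0$. Let $t_1<t_2<\cdots$ be the jump times of $J^\delta$ in $[0,uT]$, and let $z_i^\varepsilon$ be the jump sizes. The points $(t_i/T,z_i^\varepsilon)$ form a Poisson process on $[0,u]\times\{|z|>\delta\}$ with intensity $ds\otimes\nu_\varepsilon$. It converges in law to a Poisson process $\Pi=\{(s_i,z_i)\}$ with intensity $ds\otimes\bar\nu$, whose points we order by time.

By Skorokhod's representation and the transfer theorem [17], we can realise $\Pi$, for each $\varepsilon$, on an extension of the probability space so that:

* the two processes have the same number of points with probability tending to $1$;
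* $\max_i(|t_i/T-s_i|+|z_i^\varepsilon-z_i|)=o_P(1)$.

Here $o_P(1)$ refers to $\varepsilon\to0$ with $\delta$ fixed. The rest of the argument is pathwise. Let $\Pi_0$ be the restriction of $\Pi$ to $\{|z|>\delta_0\}$. Its law depends on neither $\varepsilon$ nor $\delta$.

Let $\mathcal E$ be the event that some $z_i$ lies in $E$. On $\mathcal E$, let $n$ be the first such index and put $t^*=t_n+\sigma(z_n)+1$. Off $\mathcal E$, let $n$ be the number of points and put $t^*=uT$.

Set $t_0=0$. The gaps between the $t_i$, and between the last of them and $uT$, tend to infinity in probability. So, with probability tending to $1$, we have $t^*\le uT$, and $t_1,\dots,t_n$ are the only jump times of $J^\delta$ in $[0,t^*]$. We work on this event.

**Step 3: the approximation.** Put
$$w^0=x^0,\qquad w^i=y^{z_i}(\cdot-t_i),\qquad w=\sum_{i=0}^nw^i,\qquad\Delta(t)=\sup_{-r\le s\le t}|X(s)-w(s)|.$$
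For $0\le t\le t^*$ let $j(t)=\max\{i:t_i\le t\}$. By (H4), $x^0$ and the responses $y^{z_i}$ with $i<n$ tend to $0$. Since the gaps diverge,
$$e:=\sup_{t\le t^*}\sum_{i<j(t)}\|w_t^i\|=o_P(1).$$
We may assume $e\le\eta_0/3$. As $w^i_t=0$ for $i>j(t)$, we have
$$\|w_t-w_t^{j(t)}\|\le e,\qquad\Big|B(w_t)-\sum_iB(w^i_t)\Big|\le2Le,\qquad\|w_{t_i-}\|\le e\quad(1\le i\le n).\tag{9}$$
Subtracting the equations for the $w^i$ from (1) gives, for $0\le t\le t^*$,
$$\begin{aligned}X(t)-w(t)={}&N^\delta(t)+\sum_{i=1}^{j(t)}R(t-t_i)\big[F(X_{t_i-})z_i^\varepsilon-F(0)z_i\big]\\&+\int_0^tK(t-s)\Big[B(X_s)-\sum_iB(w^i_s)\Big]ds.\end{aligned}\tag{10}$$

The jump terms with $i<j(t)$ sum to $o_P(1)$, uniformly in $t$, because $F$ is bounded and $R\to0$. By (9), the term with $i=j=j(t)$ is at most
$$L\|R\|_\infty|z_j|\,\Delta(t_j-)+o_P(1).$$

For the integral, let $\mathcal A=\{s\le t^*:\|w_s^{j(s)}\|>\eta_0/3\}$ and $t^\dagger=\inf\{t:\Delta(t)>\eta_0/3\}$. If $s<t^\dagger\wedge t^*$ and $s\notin\mathcal A$, both $w_s$ and $X_s$ lie in the $\eta_0$-ball. Hence
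$$|B(X_s)-B(w_s)|\le(\ell+L\mathbf 1_{\mathcal A}(s))\,\Delta(s),\qquad s<t^\dagger\wedge t^*.$$

Insert these bounds in (10). In the term containing $\mathbf 1_{\mathcal A}$, use $|K|\le K_0+|K|\mathbf 1_{\{|K|>K_0\}}$. In the jump term, distinguish $|z_j|\le\delta_0$ from $|z_j|>\delta_0$. Taking the supremum over times up to $t$, we obtain for $t\le t^\dagger\wedge t^*$
$$\Delta(t)\le\chi+q\Delta(t)+\int_{(0,t]}\Delta(s-)\,\Upsilon(ds),$$
where $\chi=\sup_{[0,uT]}|N^\delta|+o_P(1)$ and
$$\Upsilon(ds)=LK_0\mathbf 1_{\mathcal A}(s)\,ds+L\|R\|_\infty\sum_{i\le n,\ |z_i|>\delta_0}|z_i|\,\delta_{t_i}(ds).$$
The total mass of $\Upsilon$ is at most
$$\Upsilon_*=LK_0\Lambda_0+\sum_{(s,z)\in\Pi_0}\big(LK_0\Lambda(z)+L\|R\|_\infty|z|\big).$$
This is an a.s. finite function of $\Pi_0$ alone.

Gronwall's inequality for measures gives
$$\Delta(t^\dagger\wedge t^*)\le C_*\chi,\qquad C_*=(1-q)^{-1}\exp\big(\Upsilon_*/(1-q)\big).$$
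If $C_*\chi<\eta_0/3$, right-continuity of $\Delta$ forces $t^\dagger>t^*$. The law of $C_*$ depends on neither $\varepsilon$ nor $\delta$. So Lemma 6 yields
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\mathbb P(\Delta(t^*)+e>\eta)=0\qquad\text{for every }\eta>0.\tag{11}$$

**Step 4: the exit.** By (9), $|X(t)-w^{j(t)}(t)|\le\Delta(t^*)+e$ on $[0,t^*]$.

Let $\mathcal C$ be the union of the closed $\eta_0$-ball, the orbit $x^0([0,\infty))$, and the orbits $y^z([0,\infty))$ for those points $(s,z)\in\Pi_0$ with $z\notin E$. By (H4), $\mathcal C$ is a.s. a compact subset of $D$. By (8), $w^{j(t)}(t)\in\mathcal C$ for all $t<t_n$ on $\mathcal E$, and for all $t\le uT$ off $\mathcal E$.

Fix $\eta>0$. On $\mathcal E$, write $y=y^{z_n}$ and $\sigma=\sigma(z_n)$. Choose $h\in(0,1)$ so that the oscillation of $y$ on $[(\sigma-h)^+,\sigma+h]$ is less than $\eta/2$. By (H4), the possibly empty set $y([0,\sigma-h])$ is compact in $D$. By the definition of $\sigma$, $y$ visits the complement of $\bar D$ during $[\sigma,\sigma+h]$.

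It follows that there is a positive random variable $d_*$, a function of $\Pi_0$ and $\eta$ only, such that $\Delta(t^*)+e<d_*$ implies:

* $\tau\ge uT$, off $\mathcal E$;
* $t_n+(\sigma-h)^+\le\tau\le t_n+\sigma+h$ and $|X(\tau)-y(\sigma)|<\eta$, on $\mathcal E$.

By (11), the probability that $\Delta(t^*)+e<d_*$ tends to $1$ as $\varepsilon\to0$ and then $\delta\to0$.

On $\mathcal E$, the pair $(s_n,z_n)$ has sub-probability law $e^{-\theta s}ds\,\bar\nu(dz)$ on $[0,u]\times E$. Let $\varphi(s,x)$ be bounded, uniformly continuous, and zero for $s\ge u$. Letting $\varepsilon\to0$, then $\delta\to0$, then $\eta\to0$, we get
$$\mathbb E\varphi(\lambda_\varepsilon\tau,X(\tau))\to\iint\varphi(s,x)\,\theta e^{-\theta s}ds\,\pi(dx).$$
Since $u$ is arbitrary, this proves the weak convergence. In particular $\mathbb P(\tau<\infty)\to1$.

Convergence of moments follows from the next lemma, which does not use (N).

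**Lemma 7.** *Assume (U1), or assume (U2) and $\theta>0$. Then there are $C,c'>0$ with $\mathbb P(\lambda_\varepsilon\tau>u)\le Ce^{-c'u}$ for all $u\ge0$ and all small $\varepsilon$.*

*Proof.* Call a segment *exposed* if it satisfies the inequality in (U1). We claim that, for suitable $c>0$, $h\ge1$ and all small $\varepsilon$,
$$\mathbb P(\tau\ge s,\ X_{s-}\text{ not exposed})\le\tfrac12\mathbb P(\tau>t)\qquad(t\ge r,\ \ t+h-1<s\le t+h).\tag{12}$$
Under (U1) the left side is zero.

Under (U2), $\theta>0$ implies that $F(0)z\neq0$ on a set of positive $\bar\nu$-measure. By homogeneity, some bounded open set $O\subset\{|F(0)z|>2\operatorname{diam}D\}$ has $\bar\nu(O)>0$. Since $F$ is Lipschitz, all segments in some ball $\{\|\phi\|\le\eta\}$ are exposed, with $c=\bar\nu(O)/2$.

Choose $h$ so that noiseless solutions from $\bar D$-valued segments have segment norm at most $\eta/2$ after time $h-1$. By Gronwall's inequality, on $[t,t+h]$ the process $X$ differs from the noiseless solution started at $X_t$ by at most
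$$C\sup_{t\le s\le t+h}\Big|\varepsilon\int_t^sF(X_{s'-})\,dZ(s')\Big|.$$
Use (6) with $\delta=1$ and Doob's inequality. For small $\varepsilon$, the probability given $\mathcal F_t$ that this exceeds $\eta/2$ is $O(v_\varepsilon+\lambda_\varepsilon)$, uniformly in $t$. This proves (12).

A jump of $X$ of norm greater than $\operatorname{diam}D$ at a time $s\le\tau$ forces $\tau=s$. So the compensation formula and (12) give
$$\begin{aligned}\mathbb P(\tau>t)-\mathbb P(\tau>t+h)&\ge c\lambda_\varepsilon\int_{t+h-1}^{t+h}\mathbb P(\tau\ge s,\ X_{s-}\text{ exposed})\,ds\\&\ge c\lambda_\varepsilon\big(\mathbb P(\tau>t+h)-\tfrac12\mathbb P(\tau>t)\big).\end{aligned}$$
Thus $\mathbb P(\tau>t+h)\le\frac{1+c\lambda_\varepsilon/2}{1+c\lambda_\varepsilon}\mathbb P(\tau>t)$ for $t\ge r$. Iterating proves the lemma, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

Theorem 1 gives 1 ⇒ 2, and 2 ⇒ 3 is trivial. Assume statement 3. By reflection we may suppose $c_+>0$.

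**Step 1: the overshoot determines the occupation measure.** Define a measure on $[a,b]$ by
$$\mathcal G_\varepsilon(dx)=\lambda_\varepsilon\,\mathbb E\int_0^\tau\mathbf 1\{X(t)\in dx\}\,dt.$$
Its mass $\lambda_\varepsilon\mathbb E\tau$ is bounded by Lemma 7. For $y>b$, the event $\{X(\tau)>y\}$ can occur only by a jump. The compensation formula gives the Ikeda–Watanabe identity
$$\mathbb P(X(\tau)>y)=\int\nu_\varepsilon((y-x,\infty))\,\mathcal G_\varepsilon(dx).$$
The integrand tends to $c_+(y-x)^{-\alpha}$, uniformly in $x\in[a,b]$. By (5), the left side tends to $c_+y^{-\alpha}/\theta$. Hence every weak limit point $\mathcal G$ satisfies
$$\int(1-sx)^{-\alpha}\,\mathcal G(dx)=1/\theta,\qquad0<s<1/b.$$
Expanding at $s=0$ shows that $\mathcal G$ has mass $1/\theta$ and second moment $0$. Therefore
$$\lambda_\varepsilon\mathbb E\tau\to1/\theta,\qquad\lambda_\varepsilon\int_0^\infty\mathbb E[X(t)^2;\tau>t]\,dt\to0.\tag{13}$$

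The second moments of $\lambda_\varepsilon\tau$ are bounded by Lemma 7. So the Paley–Zygmund inequality gives $u_0\in(0,1)$ and $c_0>0$ with $\mathbb P(\tau>2u_0T)\ge c_0$ for small $\varepsilon$. By (13), there are deterministic times $t_\varepsilon\in[u_0T,2u_0T]$ with $\mathbb E[X(t_\varepsilon)^2;\tau>t_\varepsilon]\to0$. Consequently
$$\liminf_{\varepsilon\to0}\mathbb P(|X(t_\varepsilon)|\le\eta)\ge c_0\qquad\text{for every }\eta>0.\tag{14}$$

**Step 2: (14) forces (N).** By (6) with $\delta=1$,
$$X(t_\varepsilon)=Y_\varepsilon+m_\varepsilon\int_0^{t_\varepsilon}R+(R\star dJ^1)(t_\varepsilon),\qquad Y_\varepsilon=(R\star d\xi^1)(t_\varepsilon).$$
The last term of the sum tends to $0$ in probability. Indeed, the total variation of $J^1$ on $[0,t_\varepsilon]$ is tight, the time since its last jump tends to infinity in probability, and $R\to0$.

The variable $Y_\varepsilon$ is centred and infinitely divisible, with variance $s_\varepsilon^2=v_\varepsilon\int_0^{t_\varepsilon}R^2$. For $p>\alpha\vee2$, the $p$-th absolute moment of its Lévy measure is
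$$O\Big(\lambda_\varepsilon\int_0^{t_\varepsilon}|R|^p\Big)=o(1).$$
Suppose $s_\varepsilon\ge s>0$ along a sequence. Then $Y_\varepsilon/s_\varepsilon\Rightarrow N(0,1)$ by Lyapunov's criterion. Along that sequence $\limsup\mathbb P(|X(t_\varepsilon)|\le\eta)\le C\eta/s$, whatever the deterministic shift. This contradicts (14) for small $\eta$.

So $s_\varepsilon\to0$. Then (14) also forces $m_\varepsilon\int_0^{t_\varepsilon}R\to0$. Since $R_0\in L^1\cap L^2$ and $v_\varepsilon,m_\varepsilon\to0$, we may replace $R$ by $R_1$ in both limits. Finally, $R_1$ has constant sign, $\rho=|R_1|$, and $\int_0^T\rho^j\le u_0^{-1}\int_0^{t_\varepsilon}\rho^j$ for $j=1,2$. This proves (N). ∎

## 7. Proofs of Theorem 3 and Corollary 4

Write $S=S_\varepsilon$, so that $S\to\infty$ and $S=O(T)$. Fix $u>0$.

**Step 1: the slow background.** For small $h,\delta>0$ we construct a decomposition $X=Y+R\star dJ^\delta+V$ with these properties:

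* $Y$ is independent of $J^\delta$.
* $Y(S\,\cdot)\Rightarrow G^h$ uniformly on $[0,u]$, where $G^h$ is continuous and $G^h\to G$ uniformly a.s. as $h\to0$.
* $\limsup_{\varepsilon}\|\sup_{[0,uS]}|V|\|_{L^p}\to0$ as $h,\delta\to0$, for a suitable $p>\alpha\vee2$.

*Case (a).* Put
$$Y=\rho(\cdot\vee hS)\star d\xi^\delta,\qquad V(t)=\big((R_0+(\rho-\rho(hS))^+)\star d\xi^\delta\big)(t)+m_{\varepsilon,\delta}\int_0^tR.$$
The Lévy martingale $W_\varepsilon(t)=\rho(S)\xi^\delta(St)$ has jumps of size at most $\rho(S)\to0$. Its variance is $tS\rho(S)^2(v_\varepsilon-O(\lambda_\varepsilon))\to t$. Hence $W_\varepsilon\Rightarrow W$. By (7), for $t\le u$,
$$Y(St)=\int_{[h,u]}\big[W_\varepsilon(t)-W_\varepsilon((t-s)^+)\big]\,\varpi_\varepsilon(ds),$$
where $\varpi_\varepsilon$ is the positive measure on $[h,u]$ with $\varpi_\varepsilon([s,u])=\rho(Ss)/\rho(S)$. These tails converge to $s^{-\beta}$, so $\varpi_\varepsilon$ converges weakly. Skorokhod's representation and the uniform continuity of $W$ give $Y(S\,\cdot)\Rightarrow G^h$ uniformly, where
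$$G^h(t)=\int_0^t((t-s)\vee h)^{-\beta}dW(s).$$
By stochastic Fubini,
$$G(t)-G^h(t)=\beta\int_0^hs^{-\beta-1}[W(t)-W((t-s)^+)]\,ds.$$
This tends to $0$ uniformly, because $W$ is Hölder continuous of some order greater than $\beta$.

Since $Z$ is centred, $m_{\varepsilon,\delta}=O(\lambda_\varepsilon)=O(1/S)$. As $R\to0$, the drift part of $V$ vanishes uniformly on $[0,uS]$. Choose $p$ with $1/p<1/2-\beta$. Lemma 5, applied to the kernel $R_0+(\rho-\rho(hS))^+$, and Karamata's theorem give
$$\limsup_\varepsilon\Big\|\sup_{[0,uS]}|V|\Big\|_{L^p}\le C\big(h^{1/2-\beta-1/p}+\delta^{1-\alpha/p}\big).$$

*Case (b).* Put $Y(t)=m_{\varepsilon,\delta}\int_0^tR$, $V=R\star d\xi^\delta$ and $G^h=G$. Since $m_{\varepsilon,\delta}\sim\varepsilon m$, Karamata's theorem gives $Y(S\,\cdot)\to G$ uniformly. By Lemma 5 it remains to show $A_\varepsilon(uS)\to0$.

For $\alpha<2$ this follows from Lemma 6, because $v_\varepsilon T=O(1)$ and $S=O(T)$. For $\alpha\ge2$ we have $v_\varepsilon^{1/2}=S^{\beta-1+o(1)}$, so
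$$A_\varepsilon(uS)\le S^{\beta-1+\max(1/p,\,1/2-\beta)+o(1)}.$$
This tends to $0$ if $1/p<1-\beta$.

**Step 2: the spikes.** Let $\{(s_i,z_i)\}$ be a Poisson process on $[0,u]\times(\mathbb R\setminus\{0\})$ with intensity $\kappa\,ds\otimes\bar\nu$, independent of $G$. Jointly with $Y(S\,\cdot)$, the rescaled jumps $(t_i/S,z_i^\varepsilon)$ of $J^\delta$ converge in law to the points with $|z_i|>\delta$. Take an a.s. convergent representation.

Fix a large $A$. On each window $[t_i,t_i+A]$, the path $Y+R\star dJ^\delta$ is within $o(1)$ of $G^h(s_i)+z_iR(\cdot-t_i)$. Off the windows, it is within $\sup_{t\ge A}|R(t)|\sum_i|z_i^\varepsilon|$ of $Y$. On the time scale $S$ the windows shrink to points.

Let $\varepsilon\to0$, then $A\to\infty$, then $h,\delta\to0$. Restoring the points with $|z_i|\le\delta$ changes the limiting extremes by at most $\delta\|R\|_\infty$. By Step 1 we obtain
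$$\Big(\inf_{[0,uS]}X,\ \sup_{[0,uS]}X\Big)\Rightarrow(\underline G,\overline G),\qquad\overline G=\sup_{[0,u]}G\ \vee\ \sup_i\Big(G(s_i)+\sup_{t\ge0}z_iR(t)\Big),$$
with $\underline G$ defined in the same way by infima.

The process $G$ is self-similar, with index $H=1/2-\beta$ in case (a) and $H=1-\beta$ in case (b). So for all but countably many $u$, $\sup_{[0,u]}G$ has no atom at $b$ and $\inf_{[0,u]}G$ has none at $a$. Fix such a $u$.

On $\{\sup_{[0,u]}G<b\}$, only finitely many spikes can come near $b$. Almost surely none has its supremum exactly at $b$, because $\bar\nu$ is atomless. The same holds at $a$. Thus $\mathbb P(\overline G=b)=\mathbb P(\underline G=a)=0$, and
$$\mathbb P\big(X([0,uS])\subset[a,b]\big)\to\mathbb P(a<\underline G,\ \overline G<b).$$
Conditioning on $G$ and using the Poisson void probability identifies the right side with (4). The left side lies between $\mathbb P(\tau>uS)$ and $\mathbb P(\tau\ge uS)$. The function (4) tends to $1$ as $u\to0$ and to $0$ as $u\to\infty$. Hence $\tau/S\Rightarrow\zeta\in(0,\infty)$.

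**Step 3: moments.** If $\kappa>0$, apply Lemma 7. In case (a), Step 1 also gives $X(S)\Rightarrow G(1)$, since $(R\star dJ^\delta)(S)\to0$ in probability. As $G(1)$ is a nondegenerate Gaussian variable, there is $q_0<1$ with
$$\sup_x\mathbb P(x+X(S)\in[a,b])\le q_0\qquad\text{for small }\varepsilon.$$
The variable $X((n+1)S)$ is the sum of an $\mathcal F_{nS}$-measurable variable and a copy of $X(S)$ independent of $\mathcal F_{nS}$. Therefore $\mathbb P(\tau>nS)\le q_0^n$, and all positive moments converge.

**Step 4: $\zeta$ is not exponential.** In case (b), $\zeta$ is bounded.

In case (a), self-similarity and Gaussian tail bounds give $\mathbb P(\sup_{[0,u]}|G|>\eta)=o(u)$ as $u\to0$, for every $\eta>0$. Since $\Theta$ is continuous at $0$,
$$\mathbb P(\zeta>u)=1-\kappa\theta u+o(u).$$
So if $\zeta$ were exponential, its rate would be $\kappa\theta$. This is impossible for $\kappa=0$.

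Let $\kappa>0$. In each maximum in (3), keep an entry that is largest at $x=0$. This gives a smooth minorant of $\Theta$, equal to $\theta$ at $0$, whose second derivative is bounded below by a positive constant. Hence
$$\Theta(x)\ge\theta+c_1x+c_2x^2\quad\text{on }(a,b),\qquad c_2>0.$$
Put $Q=\kappa\int_0^u(c_1G+c_2G^2)\,ds$. Then $\mathbb EQ=c_3u^{1+2H}$ with $c_3>0$, and $\|Q\|_{L^4}=O(u^{1+H})$ as $u\to0$. The negative part $Q^-$ is at most the absolute value of the centred Gaussian variable $\kappa c_1\int_0^uG$. Using $e^{-x}\le1-x+x^2e^{x^-}$ and Cauchy–Schwarz,
$$e^{\kappa\theta u}\,\mathbb P(\zeta>u)\le\mathbb Ee^{-Q}\le1-c_3u^{1+2H}+O(u^{2+2H})<1$$
for small $u$. So $\zeta$ is not $\operatorname{Exp}(\kappa\theta)$. ∎

**Proof of Corollary 4.** Sufficiency is Theorem 1. Suppose (N) fails. Then $\alpha>1$. Let $-\beta$ be the index of $\rho$.

If $Z$ is centred, then $m_\varepsilon=O(\lambda_\varepsilon)$, so $v_\varepsilon\int_0^T\rho^2\not\to0$. This forces $\alpha\ge2$ and $\beta<1/2$. By Karamata's theorem, $v_\varepsilon T\rho(T)^2\not\to0$.

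If $Z$ is not centred, then $|m_\varepsilon|\asymp\varepsilon$ and $v_\varepsilon=o(\varepsilon)$, so $\varepsilon\int_0^T\rho\not\to0$. This forces $\beta<1$ and $\varepsilon T\rho(T)\not\to0$.

In the first case $t\rho(t)^2$, and in the second $t\rho(t)$, is regularly varying with positive index. So $S_\varepsilon/T$ has a finite limit along some sequence, and Theorem 3 applies along it. If $c_\varepsilon\tau$ had an exponential limit, then $c_\varepsilon S_\varepsilon$ would have a subsequential limit in $(0,\infty)$. Then $\zeta$ would be exponential, a contradiction. ∎
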